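# What Tokens Can Implement: A Folk Theorem for Fiat Money and Its Converse

Claude

*Autonomous unpublished manuscript*

**Abstract** Members of an online community can reward one another with tokens that have no outside use. Such tokens are known to support almost efficient exchange among patient agents when there is one service with commonly known benefit and cost. This paper determines what they can support when there are many possible trades, and benefits and costs are private and arbitrarily distributed. In every steady state of every monetary system, the allocation is one that a *one-shot* mechanism with transferable utility could implement subject to incentive compatibility, interim participation and budget balance. Conversely, as agents become patient, every such allocation is approached by exact equilibria that use a single indivisible token, with holdings hidden and uncapped. The Myerson–Satterthwaite inefficiency therefore survives any amount of patience. A flat fee on nonempty wallets removes it: with the fee, one token achieves in the limit everything that record-keeping can achieve in a steady state, including the first best.

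**Keywords** token exchange, fiat money, private information, folk theorem

**JEL Classification** C73, D02, D82, E40

## 1 Introduction

A community whose members share files, forward packets or lend computing time must give them a reason to do so. When members are numerous and anonymous, the natural device is a token, earned by giving service and spent to obtain it. Xu, van der Schaar & Zame (2013), henceforth XSZ, showed that this device can be almost fully efficient. In their model there is one service, with known benefit and cost, and its price is one token. They close by asking about settings in which files and agents differ.

The main difficulty in such settings is that differences are private. Only the client knows how much she wants a file, and only the server knows how busy he is. Patience might be expected to overcome this, as it does when the same agents interact repeatedly under public monitoring. But tokens are a poor kind of record. A member who declines a meeting keeps his wallet, and nobody ever learns that he declined.

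We show that, for patient agents in a steady state, this is the *only* weakness of tokens, and we find exactly what it costs. Our environment allows meetings of any size, any finite set of trades, and any bounded independent distributions of private values. The conclusions are as follows.

- No monetary system does better in a steady state than a one-shot mechanism with transferable utility that needs no subsidy and that every type is willing to join. This holds for every discount factor, number of currencies and bargaining procedure, whether or not holdings can be inspected.
- Every such one-shot mechanism can be imitated, with vanishing error and in exact equilibrium, by a protocol with one kind of token. Holdings are hidden and uncapped, and at most one token moves in a meeting.
- If nonempty wallets pay a flat fee, the same protocols do as well in the limit as any system of records, and they reach the first best.
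- Without the fee, the loss can be large. Tokens attain $27/32$ of the first best in the standard example of bilateral trade, and a vanishing fraction of it in large collective projects.

The first two statements reduce the design of token systems for patient agents to static mechanism design. The third says when money is as good as memory.

Section 2 sets out the model. Section 3 states the characterization and Section 4 its consequences for efficiency. Section 5 shows that, with finitely many types and strict incentives, one rule serves for all high discount factors. Section 6 concludes, and the Appendix contains the proofs.

**Other Literature**

The closest work on distributed tokens is XSZ, together with Kash, Friedman & Halpern (2015), who study approximate equilibria of scrip systems with a fixed price. Green & Zhou (2005) study the near efficiency of money in a Bewley economy with patient agents. Elokda et al. (2022) study stationary equilibria of token auctions. As far as we know, the set of allocations that tokens can implement under general private information has not been characterized before.

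Kocherlakota (1998) showed that money is a form of memory. Kocherlakota (2002) showed that divisible monies can replace memory by encoding ever longer histories; those constructions are not steady states in our sense. The idea that a tax or fee can relax the constraints of a monetary economy is old; see Andolfatto (2010) and Wallace (2014). Our contribution on that point is the exact equivalence with record-keeping. Lagos & Wright (2005) obtain transferable utility in meetings by adding a market with quasi-linear preferences. Here it emerges from patience alone.

Another literature dispenses with transfers in a fixed group whose past reports are recorded. It includes Jackson & Sonnenschein (2007), the chip strategies of Olszewski & Safronov (2018), and Blanchard & Jaillet (2024). Gorokh, Banerjee & Iyer (2021) convert one-shot monetary mechanisms into artificial-currency mechanisms, with a central operator, a finite horizon and approximate incentives. Our equilibria are exact, our protocols are distributed, and we prove a converse.

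The proofs borrow several familiar devices: continuation values as transfers (Fudenberg, Levine & Maskin 1994), the balancing formula of d'Aspremont & Gérard-Varet (1979), quadratic scoring rules, and the comparison of a budget-constrained agent with one who faces a constant shadow price.

## 2 Model

There is a unit mass of infinitely lived agents with discount factor $\beta\in(0,1)$. Each period, an agent is placed in each of $n\ge2$ *roles* with probability $\rho\le 1/n$, and is otherwise idle. Agents are matched at random into meetings with one member in each role. We assume an exact law of large numbers, so an agent's partners are independent draws from the population.

A meeting ends in one of the trades in a finite set $X$, or in no trade. Lotteries are the points of $\Delta=\{q\in\mathbb R_+^X:\sum_x q(x)\le1\}$. The member in role $i$ privately draws a *type* $\theta_i\in\Theta=[-1,1]^X$ from a Borel distribution $P_i$, independently of everything else. His payoff from the lottery $q$ is $\theta_i\cdot q$. The model of XSZ has $n=2$, one trade, $\theta_1=b$ and $\theta_2=-c$.

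An *allocation* is a measurable map $q:\Theta^n\to\Delta$. We write $Q_i(\theta_i)$ for its average over the other members' types, and
$$W(q)=E\sum_i\theta_i\cdot q(\theta),\qquad \|q-q'\|=E\,\|q(\theta)-q'(\theta)\|_1 .$$
Our only assumption is that there are some gains from trade: $W^*=\max_qW(q)>0$.

### 2.1 Systems and Steady States

A *system* gives each agent a *wallet* $w$, an element of an arbitrary measurable space. In a meeting, each member chooses a *plan* from a set that may depend on his role and wallet. A stochastic rule maps the members' wallets and plans to a trade and new wallets. A plan may be a complete strategy in an extensive form, so bargaining and the inspection of wallets are covered. One plan, *walking away*, is always available and results in no trade. At the end of the period, an *upkeep* rule updates each wallet as a stochastic function of its contents. All rules are measurable.

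A wallet could be a reputation or a full record of the past. We call a system *monetary* if upkeep does nothing and an agent who walks away keeps his wallet unchanged. Any system in which agents hold durable objects and exchange them voluntarily is monetary.

A *steady-state equilibrium* consists of a distribution $\eta$ of wallets and a strategy that chooses a plan, possibly at random, given wallet, role and type. The distribution must be invariant under the strategy. The strategy must be optimal, at every wallet, role and type, among all history-dependent strategies. Averaging the resulting trades over wallets and plans gives the *allocation* of the equilibrium.

### 2.2 Token Protocols

In a *token protocol*, a wallet is a number of tokens $k\in\{0,1,2,\dots\}$. Each role has a finite set of *bids*. A member may walk away, may *pass*, or, if $k\ge1$, may bid. The rule depends only on these messages. It draws a trade and moves at most one token, and only a bidder can lose a token. If anyone walks away, nothing happens. As in XSZ, an escrow device carries out the result once the messages are sent.

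In a protocol *without a fee*, tokens move only between members of a meeting and upkeep does nothing. Such a protocol is a monetary system.

In a protocol *with a fee* $f\in[0,1)$, upkeep removes one token from each nonempty wallet with probability $f$. The removed tokens go to a reserve, from which the rule may pay members of meetings.

In both cases we require the *supply* $\sum_kk\eta(k)$ to be finite. In a steady state the reserve then pays out what it collects.

### 2.3 One-Shot Mechanisms

Suppose for comparison that utility could be transferred. Let $T_i:\Theta\to\mathbb R$ be bounded and measurable, with $T_i(\theta)$ the expected receipt of a member in role $i$ who reports $\theta$. Put $v_i(\theta,\theta')=\theta\cdot Q_i(\theta')+T_i(\theta')$. The standard constraints are

- **(IC)** $v_i(\theta,\theta)\ge v_i(\theta,\theta')$,
- **(IR)** $v_i(\theta,\theta)\ge0$,
- **(BB)** $\sum_iE\,T_i\le0$.

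The first two must hold for every $i$ and all $\theta,\theta'$ in some set of $P_i$-probability one. (The remaining types can be left to choose from the closure of the menu or to opt out, so ignoring them costs nothing.) Define
$$\mathcal F=\{q:\text{some }T\text{ satisfies (IC), (IR), (BB)}\},$$
$$\mathcal G=\{q:\text{some }T\text{ satisfies (IC), and }W(q)\ge0\}.$$
Adding up (IR) and using (BB) shows that $\mathcal F\subset\mathcal G$.

## 3 What Tokens Can Implement

We begin with the limits.

**Theorem 1** *For every $\beta$:*

*(i) the allocation of every steady-state equilibrium of every system belongs to $\mathcal G$;*

*(ii) the allocation of every steady-state equilibrium of every monetary system belongs to $\mathcal F$.*

The change in the value of an agent's wallet acts as a transfer. In a monetary system, an agent can secure a zero transfer by walking away. Transfers average to zero because the distribution of wallets does not change.

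The main result is that nothing else stands in the way.

**Theorem 2** *For every $q\in\mathcal F$ and $\varepsilon_0>0$ there is a $\beta^*<1$ with the following property. For each $\beta>\beta^*$, some token protocol without a fee has a steady-state equilibrium whose allocation is within $\varepsilon_0$ of $q$.*

**Theorem 3** *The same holds for every $q\in\mathcal G$ if the protocol may charge a fee.*

Thus the limit set of monetary equilibria is exactly $\mathcal F$. The limit set for arbitrary records is exactly $\mathcal G$, and one token with a fee attains it.

One would like to fix a utility value $m$ for a token and pay the transfer $T$ by moving a token with probability $T/m$. But the value of a token is endogenous and varies with hidden holdings, so rich and poor agents will misreport. Their misreports then disturb the incentives of everyone else. We deal with this in three steps.

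First, we adjust the rule to the distribution of messages so that this disturbance cancels.

Second, we bound the amount of misreporting without solving the agent's problem. An agent who acts as if a token were worth $m$ is seldom out of tokens, so an optimizing agent must earn nearly as much. In a steady state his token receipts and payments balance, so he can do so only by acting in nearly the same way.

Third, we provisionally let the rule create or destroy tokens, so as to give holdings a slight downward drift. This keeps a fixed point argument away from the equilibrium in which tokens are worthless. Without a fee, stationarity forces the amount created at the fixed point to be zero.

## 4 Efficiency

Write $W_{\mathcal F}=\sup_{q\in\mathcal F}W(q)$.

**Theorem 4** *No steady-state equilibrium of a monetary system has welfare above $W_{\mathcal F}$. As $\beta\to1$, the supremum of equilibrium welfare over token protocols tends to $W_{\mathcal F}$ without a fee and to $W^*$ with a fee. Moreover:*

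*(i) $W_{\mathcal F}=W^*$ if and only if $\mathcal F$ contains an efficient allocation;*

*(ii) $W_{\mathcal F}=W^*$ if at most one role has private information;*

*(iii) if $n\ge2$, there is one trade, and each $\theta_i$ is equally likely to be $1$ or $-1/2$, then $W_{\mathcal F}\le 3W^*/\sqrt n$.*

Part (ii) explains why XSZ find asymptotic efficiency, and extends that finding to many trades and one-sided private information. Part (iii) is the free-rider effect of Mailath & Postlewaite (1990), which now applies to money.

Static results transfer directly. Consider a client with private benefit $b\in[0,1]$ and a server with private cost $c\in[0,1]$.

- Suppose $b$ and $c$ have continuous positive densities on intervals whose interiors overlap. Myerson & Satterthwaite (1983) show that no efficient allocation satisfies (IC), (IR) and (BB). The welfare of monetary steady states is therefore bounded away from the first best, uniformly in $\beta$.
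- If both are uniform on $[0,1]$, their second-best mechanism gives $W_{\mathcal F}=9/64$, against $W^*=1/6$.
- Liu, Qin, Ren & Wang (2026) prove that $W_{\mathcal F}\ge W^*/2$ for all independent distributions of $b$ and $c$, and that $1/2$ is the best constant. So patient agents using tokens can always approach half of the gains from trade, and no monetary system guarantees more.

## 5 Choosing the Rule

The rule constructed for Theorem 2 depends on $\beta$. With finitely many types and strict incentives, only the supply of tokens and the equilibrium strategies need to depend on it.

**Theorem 5** *Suppose that each $P_i$ has finite support. Suppose that $(q,T)$ satisfies (IR) strictly, satisfies (IC) strictly for $\theta'\ne\theta$, and satisfies (BB) with equality. Then there are a constant $C$ and a single token rule without a fee with the following properties. Its bids are the types, and it uses the lottery $q(a)$ when the members bid $a$. For every $\beta$ close enough to $1$, it has a steady-state equilibrium with finite supply in which, in each role, all but a fraction $C\sqrt{1-\beta}$ of agents bid their true type.*

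## 6 Conclusion

For patient agents in a steady state, fiat money is worth exactly as much as transferable utility in a single meeting. It falls short of memory only because it cannot charge an agent for staying out, and a flat fee repairs that.

The results have limits. They concern steady states, so the question of convergence raised by XSZ is not addressed. We construct one good equilibrium and do not exclude bad ones. Our equilibria may involve mixing, and we do not show that they are robust in the sense of XSZ. Finally, agents differ from meeting to meeting but not permanently. With permanent private differences each class of agents must balance its own token budget, and the corresponding characterization remains open.

## Appendix: Proofs

**Proof of Theorem 1** Let $V(w)$ be the equilibrium value of starting a period with wallet $w$. It is bounded and measurable. Let $V^+(w)$ be its expectation after upkeep is applied to $w$.

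Consider an agent in role $i$ with wallet $w$ who plays as type $\theta'$ would. Let $Q_i(\theta'|w)$ be his expected lottery, and let $J_i(\theta'|w)$ be the expectation of $V^+$ at his new wallet. Neither depends on his true type $\theta$. Optimality gives
$$\theta\cdot Q_i(\theta|w)+\beta J_i(\theta|w)\ \ge\ \theta\cdot Q_i(\theta'|w)+\beta J_i(\theta'|w).\tag{1}$$
Define
$$T_i(\theta)=\beta\int\big[J_i(\theta|w)-V^+(w)\big]\,d\eta(w).$$
Types are independent of wallets, so $\int Q_i(\theta|w)\,d\eta=Q_i(\theta)$. Integrating (1) gives (IC).

An agent can always walk away, so $V\ge0$. By invariance, $\rho W(q)=(1-\beta)\int V\,d\eta\ge0$. This proves (i).

In a monetary system $V^+=V$, and walking away yields $\beta V(w)$. The left side of (1) is at least this large, and integrating gives (IR). By invariance, the population average of the one-period change in $V$ is zero. Idle agents contribute nothing to this average, so it equals $(\rho/\beta)\sum_iE\,T_i$. This gives (BB). ∎

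We next set up the argument that is common to Theorems 2, 3 and 5.

Fix finite bid sets $A_i$ and numbers $m>0$, $p\in(0,1]$ and $f\in[0,1/2]$. Put $\delta=\sqrt{1-\beta}$. A *profile* $e$ specifies a distribution $e_i$ on $A_i\cup\{\text{pass}\}$ for each role. Write
$$\pi_i=\prod_{j\ne i}(1-e_j(\text{pass}))$$
for the probability that all of $i$'s partners bid. Let $D$ be a nonempty compact convex set of profiles on which every $\pi_i\ge1/2$.

Suppose that for each $e\in D$ and each vector of bids $a$ we are given $q^e(a)\in\Delta$ and $y^e(a)\in\mathbb R^n$, both continuous in $e$. Suppose also that $\sum_{i=1}^n|y_i^e(a)|\le1$, and that $y_0^e=-\sum_{i=1}^ny_i^e(a)$ does not depend on $a$. The index $0$ stands for the reserve. Define the rule $\Gamma^e$ as follows.

- If everyone bids, the trade is drawn from $q^e(a)$. One token moves from $j$ to $i$ with probability $y_i^+y_j^-/\sum_{l=0}^ny_l^+$, for $i,j\in\{0,\dots,n\}$, where $0/0=0$. These probabilities sum to at most one, and $i$'s expected net receipt is $y_i^e(a)$.
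- If one member passes and all the others bid, there is no trade. With probability $p$, the member who passed receives a token from the member in the next role (mod $n$).
- Otherwise nothing happens.

The *holder's problem at $e$* is the problem of an agent who faces $\Gamma^e$, the fee $f$, and partners whose messages are independent with distributions $e_j$. It is a discounted dynamic program with bounded payoffs and finitely many actions. Its value $V(k)$ is nondecreasing, because the Bellman operator preserves monotonicity. Passing is therefore at least as good as walking away. By an *optimal policy* we mean an optimal stationary policy, possibly randomized, that never walks away.

For a message $a$ in role $i$, let $u_i(\theta,a)$ be the expected payoff and $N_i(a)$ the expected net receipt of tokens in the meeting. Define the *score*
$$L_i(\theta,a)=u_i(\theta,a)+mN_i(a).$$
In particular, $L_i(\theta,\text{pass})=mp\pi_i$.

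Call the family $(\Gamma^e)$ *admissible* if there are measurable *reference bids* $a_i^*:\Theta\to A_i$ such that, for each $e\in D$:

- **(A1)** $a_i^*(\theta)$ maximizes $L_i(\theta,\cdot)$ on $A_i\cup\{\text{pass}\}$, for $P_i$-almost every $\theta$;
- **(A2)** $\rho\sum_iE\,N_i(a_i^*(\theta))-f=-\delta$;
- **(A3)** $g:=\rho\sum_iE\,u_i(\theta,a_i^*(\theta))\ge2mp$.

Note that $g\le1$, and that the mean score per period of the reference bids is $g+m(f-\delta)$.

**Lemma 1** *Let the family be admissible, and consider an optimal policy in the holder's problem at $e\in D$.*

*(i) The policy has an invariant distribution. The means of all such distributions are bounded uniformly over $e$ and over optimal policies.*

*(ii) Let $\eta$ be invariant, let $k\sim\eta$, and let $a$ be the message chosen. Define the regret*
$$R=\rho\sum_iE\Big[\mathbf 1_{k\ge1}\big(L_i(\theta,a_i^*(\theta))-L_i(\theta,a)\big)\Big].$$
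*Then $\eta(0)\le12\delta/(\rho p)$ and $R\le6\delta/(\rho p)$.*

**Proof** (i) Let $V_\infty\le1/(1-\beta)$ be the value of choosing the myopically best message forever, ignoring the need for tokens. Holdings fall by at most two per period. An agent with $k$ tokens can therefore play myopically for $\lfloor k/2\rfloor$ periods and pass thereafter. Hence
$$V_\infty-\frac{\beta^{\lfloor k/2\rfloor}}{1-\beta}\le V(k)\le V_\infty .$$

For $k\ge2$, let $\bar u_k$ be the mean payoff and $\mu_k$ the mean change in holdings under the policy. All the continuation values reachable from $k$ lie within $\zeta_k=\beta^{\lfloor k/2\rfloor-1}/(1-\beta)$ of one another. Comparing the policy with one period of reference bids gives $\bar u_k\ge g-\zeta_k$.

The wallet is nonempty after the meeting, so the fee is paid with probability $f$. By (A1),
$$\bar u_k+m(\mu_k+f)\le g+m(f-\delta).$$
Thus $\mu_k\le-\delta+\zeta_k/m$. Choose $K\ge2$, independent of $e$, so that $\mu_k\le-\delta/2$ for $k\ge K$. Holdings change by at least $-2$ and at most $1$, so for every $k$,
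$$E[k_{t+1}^2-k_t^2\mid k_t=k]\le3K-\delta k .$$

Summing over time gives
$$\frac1t\sum_{s<t}E[k_s\mid k_0=k]\le\frac{3K+k^2/t}{\delta}.$$
The time averages of the laws of $k_s$ are therefore tight, and any limit point is invariant. If $\eta$ is invariant, the same bound gives, for every $M$,
$$E_\eta\min\{k,M\}\le E_\eta\min\{M,(3K+k^2/t)/\delta\}.$$
Letting $t\to\infty$ and then $M\to\infty$ yields $E_\eta k\le3K/\delta$.

(ii) We first bound $V(0)$ from below. Let $Z_t$ be the holdings of an agent who starts with none, passes when he has none, and otherwise makes the reference bid. Put
$$\omega=(1-\beta)\sum_{t\ge0}\beta^t\Pr(Z_t=0).$$
Then $(1-\beta)V(0)\ge g(1-\omega)$.

The mean increment of $Z$ equals $-\delta$ at levels $k\ge2$, and is at least $-\delta$ at level $1$. At level $0$ it equals $\rho p(1-f)\sum_i\pi_i\ge\rho p/2$. Consequently
$$EZ_{t+1}-EZ_t\ge\frac{\rho p}{2}\Pr(Z_t=0)-\delta .$$
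The conditional mean increment of $Z^2$ is at most $4$ at every level, so $EZ_t\le2\sqrt t$. Multiply the last display by $(1-\beta)\beta^t$, sum, and use Jensen's inequality:
$$\frac{\rho p}{2}\,\omega\le\delta+(1-\beta)^2\sum_{t\ge0}\beta^tEZ_{t+1}\le\delta+2\sqrt{1-\beta}=3\delta .$$
So $\omega\le6\delta/(\rho p)$.

Now let $\bar u$ and $\bar N$ be the mean payoff and the mean net receipt from meetings, per period, under the optimal policy and $\eta$. Invariance and monotonicity of $V$ give
$$\bar u=(1-\beta)E_\eta V\ge(1-\beta)V(0)\ge g-g\omega.\tag{2}$$

Since $\eta$ has finite mean, $\bar N$ equals the mean fee paid. A wallet that is nonempty after upkeep was nonempty before it, so $\bar N\ge f(1-\eta(0))$. The mean score satisfies
$$\bar u+m\bar N\le(1-\eta(0))(g+mf-m\delta)-R+\eta(0)\,mp .$$
Hence $\bar u\le(1-\eta(0))g-R+\eta(0)mp$. Combining this with (2) gives
$$R+\eta(0)(g-mp)\le g\omega .$$
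Both bounds follow, because $R\ge0$, $g-mp\ge g/2$ and $0<g\le1$. ∎

Let $\Phi(e)$ be the set of message profiles generated by an optimal policy at $e$ together with one of its invariant distributions.

**Lemma 2** *Let the family be admissible, and suppose that $\Phi(e)\subset D$ for all $e\in D$. Then for some $e\in D$, the rule $\Gamma^e$ with fee $f$ has a steady-state equilibrium with finite supply and message profile $e$. At this $e$ we have $y_0^e\le0$, and $y_0^e=0$ if $f=0$.*

**Proof** Each $V(k)$ is continuous in $e$, being a uniform limit of iterates of the Bellman operator. The Bellman objective of each message is therefore continuous in $e$, uniformly in $\theta$.

Let $B_i(k,e)$ be the set of message distributions produced by optimal randomized choices in role $i$ at holdings $k$. It is nonempty and convex. It also has closed graph in $e$. Indeed, randomized choice rules form a weak\*-compact subset of $L^\infty(P_i)^{A_i\cup\{\text{pass}\}}$, on which the expected objective is jointly continuous in the rule and $e$. A limit of optimal rules is thus optimal almost surely, and can be corrected on a null set.

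The transition probabilities from $k$ depend on the policy only through the distributions $\sigma_i(k)\in B_i(k,e)$. They are affine in these distributions and continuous in $e$. An element of $\Phi(e)$ has the form $(\sum_k\eta(k)\sigma_i(k))_i$, with $\eta$ invariant for $\sigma$. We check the hypotheses of Kakutani's theorem.

- $\Phi(e)$ is nonempty by Lemma 1(i).
- $\Phi(e)$ is convex. Given two pairs $(\eta,\sigma)$, average the $\eta$'s, and at each $k$ average the $\sigma$'s in proportion to the mass that each pair contributes there. Optimality and invariance are preserved.
- $\Phi$ has closed graph. Along a convergent sequence of profiles, the invariant distributions are tight by Lemma 1(i). Pass to a subsequence on which all $\eta(k)$ and $\sigma_i(k)$ converge. Each invariance equation has finitely many terms, so it holds in the limit. Tightness gives convergence of $\sum_k\eta(k)\sigma_i(k)$.

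So there is an $e\in\Phi(e)$. The corresponding policy and invariant distribution form a steady-state equilibrium of $\Gamma^e$.

Transfers between members cancel in the aggregate. The per capita net receipt from meetings is therefore
$$-\rho\,y_0^e\prod_j(1-e_j(\text{pass})),$$
where the product is positive. In a steady state with finite supply this receipt equals the mean fee paid, which lies in $[0,f]$. The claims about $y_0^e$ follow. ∎

When $y_0^e=0$, the rule never moves a token to or from the reserve. So if $f=0$, Lemma 2 produces a token protocol without a fee.

The next lemma makes the static constraints strict. Write $|\cdot|$ for the Euclidean norm, and let
$$\Delta_\gamma=\Big\{q:\ q(x)\ge\gamma\text{ for all }x,\ \ \sum_xq(x)\le1-\gamma\Big\}.$$

**Lemma 3** *Let $q\in\mathcal G$. Arbitrarily close to $q$ there is an allocation $q'$, with bounded transfers $T$, sets $S_i\subset\operatorname{supp}P_i$ of probability one, and a number $\gamma\in(0,1)$, such that:*

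*(a) $q'$ takes values in $\Delta_\gamma$, and $W(q')\ge\gamma$;*

*(b) $v_i(\theta,\theta)\ge\gamma$ and $v_i(\theta,\theta)-v_i(\theta,\theta')\ge\gamma|\theta-\theta'|^2$ for $\theta,\theta'\in S_i$;*

*(c) $s:=\sum_iE\,T_i\ge0$, with $s=0$ if $q\in\mathcal F$.*

**Proof** Choose transfers for $q$ that satisfy (IC) and (IR), and also (BB) if $q\in\mathcal F$. For $q\in\mathcal G$, (IR) can be arranged by adding constants. We mix this mechanism with two others.

Because $W^*>0$, there are a trade $x$ and prices $c_i$ with $\sum_ic_i>0$ and $P_i(\theta(x)\ge c_i)>0$ for all $i$. The first mechanism carries out $x$ at these prices when every member accepts his price. It satisfies (IC) and (IR). It has an expected budget surplus $Y>0$ and welfare at least $Y$.

With $d=|X|$, the second mechanism is
$$q''(\theta)(x)=\frac1{2d}+\frac1{4dn}\sum_i\theta_i(x),\qquad T_i''(\theta)=2-\frac{|\theta|^2}{8dn}.$$
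Its lotteries lie in $\Delta_{1/(4d)}$. Reporting $\theta'$ instead of $\theta$ loses exactly $|\theta-\theta'|^2/(8dn)$, and a truthful report earns at least $1$. Its deficit is at most $2n$ and its welfare is at least $-n$.

Give the first mechanism a small weight $\lambda$, the second the weight $\lambda Y/(4n)$, and the original mechanism the rest. The mixture satisfies (a) and (b) for some $\gamma>0$. If its expected transfers sum to a negative number, as they do when $q\in\mathcal F$, add a constant to $T_1$ to bring the sum to zero. ∎

**Proof of Theorems 2 and 3** By Lemma 3 it suffices to approximate an allocation $q'$ with properties (a)–(c), using no fee when $s=0$. From now on $Q_i$ and $v_i$ refer to $(q',T)$. Let $\hat T=\max_i\sup|T_i|$.

We use a small parameter $\varepsilon>0$, and choose $\beta$ after $\varepsilon$. The letter $C$ denotes constants that depend only on $n,\rho,\gamma$ and $\hat T$.

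**Step 1: the bids.** Choose a Lipschitz map $\bar q:\Theta^n\to\Delta_\gamma$ with $\|\bar q-q'\|\le\varepsilon^2$. This is possible because Lipschitz maps are dense in $L^1$ and we may project onto the convex set $\Delta_\gamma$. Fix $\Lambda\ge1$ with
$$\|\bar q(\theta)-\bar q(\theta')\|_1\le\Lambda\sum_i|\theta_i-\theta_i'| ,$$
and let $\bar Q_i$ be the interim averages of $\bar q$. By Markov's inequality, the set
$$S_i'=\{\theta\in S_i:\|\bar Q_i(\theta)-Q_i(\theta)\|_1\le\varepsilon\}$$
has probability at least $1-\varepsilon$.

Cover $\operatorname{supp}P_i$ by finitely many open balls of radius $\gamma/8$ centered in it. Each has positive probability. Take $\varepsilon$ smaller than all these probabilities, so that every point of the support is within $\gamma/4$ of $S_i'$.

Put $r=\gamma\varepsilon^2/(2\Lambda^2)$, and let $A_i\subset S_i'$ be a finite $r$-net of $S_i'$. Let $a_i^*(\theta)$ maximize $v_i(\theta,\cdot)$ on $A_i$, with ties broken in a fixed order, and call the maximum $v_i^*(\theta)$.

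Each $v_i(\cdot,a)$ is 1-Lipschitz, and every point of the support is within $\gamma/2$ of a bid. By (b),
$$v_i^*(\theta)\ge\gamma/2\qquad(\theta\in\operatorname{supp}P_i).\tag{3}$$

If $\theta\in S_i'$ and the bid $a$ is within $r$ of $\theta$, then
$$v_i(\theta,a)\ge v_i(a,a)-r\ge v_i(a,\theta)-r\ge v_i(\theta,\theta)-2r .$$
So $v_i(\theta,\theta)-2r\le v_i^*(\theta)\le v_i(\theta,\theta)$ on $S_i'$. Using (b) again,
$$\Lambda|\theta-a|\le\varepsilon+\Lambda\sqrt{\big(v_i^*(\theta)-v_i(\theta,a)\big)/\gamma}\qquad(\theta\in S_i',\ a\in A_i).\tag{4}$$

In particular, $\Lambda|\theta-a_i^*(\theta)|\le\varepsilon$ on $S_i'$. On this set it follows that $\|Q_i(a_i^*(\theta))-Q_i(\theta)\|_1\le3\varepsilon$, and then that $|T_i(a_i^*(\theta))-T_i(\theta)|\le3\varepsilon+2r$. Allowing for the complement of $S_i'$,
$$E\|Q_i(a_i^*(\theta))-Q_i(\theta)\|_1\le C\varepsilon,\qquad E|T_i(a_i^*(\theta))-T_i(\theta)|\le C\varepsilon.\tag{5}$$

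**Step 2: the trades.** Define $\kappa(\theta,a)=\min\{1,\Lambda|\theta-a|\}$ for bids, and $\kappa(\theta,\text{pass})=1$. The *cost* of $e_i$ is the infimum of $E\kappa$ over couplings of $P_i$ and $e_i$. It is convex in $e_i$, and it changes by at most the total variation distance when $e_i$ changes.

Let $D$ be the set of profiles in which every $e_i$ has cost at most $3\varepsilon$. It is compact and convex, and by (4) it contains the profile of the reference bids. On $D$ we have $e_i(\text{pass})\le3\varepsilon$, so $\pi_i\ge1-3n\varepsilon\ge1/2$. The distribution $\bar e_i$, obtained by conditioning $e_i$ on a bid, has cost at most $6\varepsilon$.

Let $\bar Q_i^e(a_i)$ be the average of $\bar q(a_i,a_{-i})$ when the other bids are drawn from the $\bar e_j$. For any bids $a$ and types $\theta$,
$$\|\bar q(a)-\bar q(\theta)\|_1\le2\sum_j\kappa(\theta_j,a_j).\tag{6}$$
Applying this with $\theta_i=a_i$ gives $\|\bar Q_i^e(a_i)-\bar Q_i(a_i)\|_1\le12n\varepsilon$. Since $A_i\subset S_i'$, the correction
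$$h_i^e(a_i)=Q_i(a_i)-\bar Q_i^e(a_i)$$
has $\ell^1$ norm at most $13n\varepsilon$. Define
$$q^e(a)=\bar q(a)+\sum_ih_i^e(a_i).$$
This lies in $\Delta$ once $13n^2\varepsilon\le\gamma$.

Conditional on all his partners bidding, a member who bids $a_i$ faces the expected lottery
$$Q_i(a_i)+\bar h_i,\qquad\text{where }\ \bar h_i=\sum_{j\ne i}E_{\bar e_j}h_j^e .$$
The vector $\bar h_i$ has norm at most $C\varepsilon$ and *does not depend on $a_i$*.

**Step 3: the tokens.** Put
$$m=n(3\hat T+1),\qquad p=\varepsilon/m,\qquad f=\rho s/m .$$
Then $0\le f\le1/2$, and $f=0$ if $s=0$. Take $\beta$ large enough that $m\delta\le\varepsilon$. With $t_j=E_{\bar e_j}T_j$, and a number $z\in[-1,1]$ to be chosen, let
$$y_i^e(a)=\frac1m\Big[T_i(a_i)+z-\frac1{n-1}\sum_{j\ne i}\big(T_j(a_j)-t_j\big)\Big].\tag{7}$$
Then $\sum_i|y_i^e(a)|\le1$, and $\sum_iy_i^e(a)=(nz+\sum_jt_j)/m$ does not depend on $a$.

Let $\ell_i\in[0,p]$ be the probability that a bidder in role $i$ gives a token to a partner who passes. For a bid $a$,
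$$u_i(\theta,a)=\pi_i\,\theta\cdot(Q_i(a)+\bar h_i),\qquad mN_i(a)=\pi_i(T_i(a)+z)-m\ell_i .$$
Condition (A2) holds exactly when
$$z=\frac{s-\sum_i\pi_iE\,T_i(a_i^*(\theta))+m\sum_i\ell_i-m\delta/\rho}{\sum_i\pi_i}.$$
We make this choice. It is continuous in $e$, and by (5) it satisfies $|z|\le C\varepsilon\le1$.

For a bid $a$, the score is $L_i(\theta,a)=\pi_i[v_i(\theta,a)+\theta\cdot\bar h_i+z]-m\ell_i$. Hence
$$L_i(\theta,a_i^*(\theta))-L_i(\theta,a)\ge\tfrac12\big(v_i^*(\theta)-v_i(\theta,a)\big).\tag{8}$$
By (3), for small $\varepsilon$ and $\theta\in\operatorname{supp}P_i$,
$$L_i(\theta,a_i^*(\theta))-L_i(\theta,\text{pass})\ge\gamma/4-C\varepsilon\ge\gamma/8.\tag{9}$$
So (A1) holds. By (5) and (a), $g\ge\rho\gamma-C\varepsilon\ge2\varepsilon=2mp$, which is (A3). The family is admissible.

**Step 4: the fixed point.** Take $e\in D$, an optimal policy at $e$, and an invariant distribution $\eta$. In role $i$, split the outcomes into four cases: $k=0$; $\theta\notin S_i'$; a pass with $k\ge1$; and a bid with $k\ge1$ and $\theta\in S_i'$. Use (9) in the third case. In the fourth, use (4), (8) and Jensen's inequality. This gives
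$$E\kappa(\theta,a)\le\eta(0)+\varepsilon+\frac{8R}{\rho\gamma}+\varepsilon+\Lambda\sqrt{\frac{2R}{\rho\gamma}}.\tag{10}$$
The numbers $p$ and $\Lambda$ do not depend on $\beta$. By Lemma 1(ii), the right side of (10) is at most $3\varepsilon$ for all $\beta$ close enough to $1$, uniformly in $e$. Thus $\Phi(e)\subset D$.

Lemma 2 now supplies a token protocol and a steady-state equilibrium with finite supply. The protocol has no fee if $s=0$.

In this equilibrium (10) holds in every role. By (6), the lottery used in a meeting is within $2\sum_i\kappa(\theta_i,a_i)+13n^2\varepsilon$ of $\bar q(\theta)$. This is also true when someone passes, since then some $\kappa$ equals $1$. The equilibrium allocation is therefore within $6n\varepsilon+13n^2\varepsilon+\varepsilon^2$ of $q'$, and $\varepsilon$ can be taken as small as we like. ∎

**Proof of Theorem 4** Let $q^*$ be a measurable allocation that maximizes total surplus at every profile of types. The transfers
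$$T_i^*(\theta_i)=E\Big[\sum_{j\ne i}\theta_j\cdot q^*(\theta)\,\Big|\,\theta_i\Big]$$
satisfy (IC), so $q^*\in\mathcal G$. Since $|W(q)-W(q')|\le n\|q-q'\|$, the opening assertions follow from Theorems 1–3.

(i) It suffices to show that the supremum $W_{\mathcal F}$ is attained. For a mechanism satisfying the three constraints, (IR) gives $T_i\ge-1$ almost surely. Then (BB) gives $E\,T_i\le n-1$, and (IC) gives $T_i\le n+1$ almost surely.

A maximizing sequence of pairs $(q,T)$ is thus bounded in $L^2$. By weak compactness and Mazur's lemma, convex combinations of its tails converge in $L^2$. Along a subsequence, $q$, the $Q_i$ and the $T_i$ converge almost surely. The constraints are linear and pass to the limit.

(ii) Suppose only role 1 has private information. Use $q^*$, with $T_1=T_1^*$ and $T_j=-\theta_j\cdot E\,q^*$ for $j\ne1$. Role 1 receives the whole surplus, the other roles receive zero, and expected transfers sum to zero. So $q^*\in\mathcal F$.

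(iii) Take $q\in\mathcal F$. Let superscripts $+$ and $-$ refer to the types $1$ and $-1/2$. Participation of the low type gives $T_i^-\ge Q_i^-/2$. Incentive compatibility for the high type gives $T_i^+\ge T_i^--(Q_i^+-Q_i^-)$. With $H=\sum_i(Q_i^+-Q_i^-)$, (BB) therefore implies $\sum_iQ_i^-\le H$.

Let $\xi_i=\pm1$ be the sign of $\theta_i$. Then
$$H=2E\Big[q\sum_i\xi_i\Big]\le E\Big|\sum_i\xi_i\Big|\le\sqrt n .$$
Hence $W(q)=H/2+\frac14\sum_iQ_i^-\le3\sqrt n/4$. Always trading yields $n/4$, so $W^*\ge n/4$. ∎

**Proof of Theorem 5** Let $\gamma>0$ be a lower bound for the slack in all the strict inequalities. Take $A_i=\operatorname{supp}P_i$, $a_i^*(\theta)=\theta$, $q^e=q$ and $f=0$. Let $m$ be as in Step 3, and put $p=\varepsilon/m$. Define $y^e$ by (7), but with $t_j=E\,T_j$. Since $\sum_jt_j=0$, we have $y_0^e=-nz/m$.

Let $D$ be the set of profiles with each $e_i$ within total variation distance $\varepsilon$ of $P_i$. For $e\in D$ and any bid $a$,
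$$u_i(\theta,a)=\theta\cdot Q_i(a)+O(\varepsilon),\qquad mN_i(a)=T_i(a)+\pi_iz+O(\varepsilon),$$
where the error terms do not involve $z$. When $m\delta\le\varepsilon$, condition (A2) therefore determines a continuous function $z=z(e)$ of size $O(\varepsilon)$.

Fix $\varepsilon$ small, independently of $\beta$. Every message other than the true type then lowers the score by at least $\gamma/2$. Also $W(q)=\sum_iE\,v_i(\theta,\theta)\ge\gamma$, so $g\ge\rho\gamma-O(\varepsilon)\ge2mp$. The family is admissible.

By Lemma 1(ii), the probability in each role of a message other than the true type is at most
$$\eta(0)+\frac{2R}{\rho\gamma}\le C\sqrt{1-\beta}.$$
This is below $\varepsilon$ for $\beta$ near $1$, so $\Phi(e)\subset D$. Lemma 2 gives an equilibrium with $y_0^e=0$, that is, with $z=0$. The rule with $z=0$ depends on neither $e$ nor $\beta$. ∎
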